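\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Ext}{\mathrm{Ext}}
\newenvironment{pf}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\bigskip}

\begin{document}

\title{\bf Banach-Stone theorems for injective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all surjective linear isometries between injective tensor products of Banach spaces containing no copy of $c_0$: they permute $\ell_\infty$-summands and prime tensor factors. It follows that these spaces factor uniquely and obey the cancellation law. We also prove a vector-valued Banach-Stone theorem in which the spaces of scalar continuous functions are replaced by arbitrary Banach spaces. An example shows that, in this generality, a trivial centralizer is no longer a sufficient hypothesis.
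\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and an {\em isometry} is always linear and surjective. For Banach spaces $A$ and $E$, we write $A\otimes E$ for the completed {\em injective} tensor product. Thus $C(X)\otimes E=C(X,E)$ for compact $X$, and $E'\otimes F$ is the norm closure of the finite rank operators from $E$ to $F$.

The vector-valued Banach-Stone problem asks when an isometry from $C(X,E)$ onto $C(Y,F)$ must keep the two factors apart. It must if $E$ and $F$ are strictly convex (Jerison \cite{Je}), if they are reflexive and are not $\ell_\infty$-sums (Cambern \cite{Ca}), and more generally if their centralizers are one-dimensional (Behrends \cite{Be}). Araujo \cite{Ar} removed compactness: for infinite-dimensional $E$ and $F$, Behrends' theorem holds for bounded continuous functions on realcompact spaces. All these results depend on the first factor being a space of continuous functions. In \cite{Ar}, for instance, the multiplications by scalar functions are recovered from the norm, and this makes the isometry biseparating.

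Here we drop every assumption on the first factor. The closest earlier result we know is due to Jarosz \cite{Ja}, who described the isometries from $A\otimes E$ onto $B\otimes F$ when the spaces are real and $E'$ and $F'$ are strictly convex. Isometries of particular spaces of operators are studied in \cite{KS}.

Call a Banach space {\em indecomposable} if it is not the $\ell_\infty$-sum of two nonzero spaces. Call it {\em prime} if it is indecomposable, has dimension at least two, and is not isometric to the tensor product of two spaces of dimension at least two. Our main results are the following.

\begin{itemize}
\item Every Banach space with no isomorphic copy of $c_0$ is, in a unique way, a finite $\ell_\infty$-sum of finite tensor products of primes. Every isometry between tensor products of such spaces is made of permutations of summands, permutations of prime factors, and isometries between those factors (Theorems~\ref{perm} and \ref{fact}). In particular, for these spaces $E\otimes G\cong F\otimes G$ implies $E\cong F$, where $\cong$ means isometric. This covers all reflexive spaces, and as far as we know it is new even in finite dimensions.

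\item Let $E$ and $F$ be primes with no copy of $c_0$, and let $A$ and $B$ be {\em arbitrary}. Then every isometry from $A\otimes E$ onto $B\otimes F$ is the direct sum of a weighted composition map and a flip (Theorem~\ref{bs}). The same holds for all smooth $E$ and $F$ of dimension at least two, which includes Jarosz's case.
\end{itemize}

Since there are no multiplication operators to work with, we argue differently. An isometry that mixed the factors could be applied again and again, so as to write $E$ as a pointwise product of more and more spaces of functions. In Section 2 we show that this forces $E$ to contain $c_0$ or to be an $\ell_\infty$-sum. The proof adapts the stabilizer argument from linear versions of Kneser's theorem (see \cite{MZ}), the Kempf-Ness device of minimizing over matrices of determinant one \cite{KN}, and the perturbation argument of Dvoretzky and Rogers \cite{DR}. In Section 3 we deduce that the extreme functionals form a Cartesian product of graphs, and use the additivity of the path metric, as in the theory begun by Sabidussi \cite{Sa}. A Hamming metric serves a similar purpose, for certain polytopes, in \cite{GM}.

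One might expect Behrends' hypothesis alone to be enough. It is not.

\bigskip

\noindent{\bf Example.} Let $\mathcal F_n$ be the completion of the polynomials on $\mathbb C^n$ in the norm $\sup_z|f(z)|e^{-|z|^2/2}$. It is a space of entire functions, and $\mathcal F_1\otimes\mathcal F_1=\mathcal F_2$. The extreme functionals of $\mathcal F_1$ are unimodular multiples of the maps $f\mapsto f(w)e^{-|w|^2/2}$. Every $w$ occurs, because $e^{z\overline w}$ attains its norm only at $w$. Hence each operator in the centralizer of $\mathcal F_1$ is multiplication by a bounded entire function, that is, by a constant.

Nevertheless, composition with $(z,w)\mapsto(z+w,z-w)/\sqrt2$ is an isometry of $\mathcal F_1\otimes\mathcal F_1$, and it sends $z\otimes1$ to a tensor which is not elementary. We check at the end of the paper that $\mathcal F_1$ is prime.

\bigskip

Banach spaces are nonzero unless we say otherwise. We denote by $\Ext_E$ the set of extreme points of the unit ball of the dual $E'$.

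\begin{definition}
{\em The {\em boundary} $\partial E$ is the set of functionals of norm one in the weak$^*$ closure of $\Ext_E$. Its quotient by the unimodular scalars is denoted by $[E]$.}
\end{definition}

We regard $E$ as a closed subspace of $\ell_\infty(\partial E)$. A {\em multiplier} of $E$ is a function $\lambda\in\ell_\infty(\partial E)$ with $\lambda E\subset E$. The centralizer consists of the multipliers whose conjugates are also multipliers.

\section{Divisions of spaces of bounded functions}

Let $W$ be a set. For linear subspaces $V$ and $V'$ of $\ell_\infty(W)$, we denote by $VV'$ the linear span of the pointwise products. We call $V$ {\em normalized} if evaluation at each point of $W$ has norm one on $V$. Products of normalized spaces are normalized.

\begin{definition}
{\em A {\em division} of a closed subspace $E$ of $\ell_\infty(W)$ consists of normalized subspaces $V_n$ and $R_n$ of $\ell_\infty(W)$, $n\ge1$, such that $V_1\cdots V_nR_n$ is a dense subspace of $E$ for every $n$.}
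\end{definition}

In the next three lemmas we fix a division of $E$ in which $\dim V_k\ge2$ for infinitely many $k$, and we assume the following.
\begin{itemize}
\item {\bf Condition 1.} $E$ contains no isomorphic copy of $c_0$.
\item {\bf Condition 2.} If $S\subset W$ and $1_SE\subset E$, then $S=\emptyset$ or $S=W$.
\end{itemize}
This will lead to a contradiction in Theorem~\ref{key}.

For a nonempty finite $s\subset\mathbb N$, let $V_s$ be the product of the $V_k$ with $k\in s$. Let $\V_n$ be the union of the spaces $V_s$ with $\min s>n$. If $u\in\V_n$, then $u\V_m\subset\V_n$ for all large $m$. Also, for each $u\in\V_0$ there is $x$ such that
\begin{equation}\label{lift}
x\in E,\qquad |x|\le|u|,\qquad \|x\|\ge\|u\|/2.
\end{equation}
To obtain it, fix a point where $|u|$ is nearly maximal, and multiply $u$ by norm-one elements of the missing factors whose moduli are nearly $1$ at that point.

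\begin{lemma}\label{wuc}
Neither $E$ nor $\V_0$ contains a bounded sequence $(x_j)$ such that $\inf\|x_j\|>0$ and $\|x_ix_j\|\le C4^{-i}$ for some constant $C$ and all $i<j$.
\end{lemma}

\begin{pf}
By (\ref{lift}) we may assume that the sequence lies in $E$. Fix $t\in W$ and consider the indices $j$ with $|x_j(t)|>2^{-j}$. If $i<j$ are consecutive among them, then $|x_j(t)|\le C2^{-i}$. Therefore
\[\sum_j|x_j(t)|\le 1+\sup_j\|x_j\|+C.\]
So the series $\sum x_j$ is weakly unconditionally Cauchy and does not converge. By the theorem of Bessaga and Pe{\l}czy\'nski \cite{BP}, $E$ contains $c_0$.
\end{pf}

\begin{lemma}\label{dim}
Given $n$ and $d$, there is $s$ with $\min s>n$ and $\dim V_s>d$.
\end{lemma}

\begin{pf}
It suffices to show that $\dim V_sV_k>\dim V_s$ when $\dim V_s<\infty$, $k\notin s$ and $\dim V_k\ge2$. Take a finite subset of $W$ on which no nonzero element of $V_s$ vanishes identically, and take $f\in V_k$ with no zeros in it. Then $\dim fV_s=\dim V_s$.

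Suppose that $V_sV_k=fV_s$. Then $f$ has no zeros at all. Choose $g\in V_k$ such that $\lambda:=g/f$ is not constant. Multiplication by $\lambda$ is an operator on $V_s$, and each value of $\lambda$ is a root of its characteristic polynomial. So $\lambda$ has finite range, and the indicator of each of its level sets is a polynomial in $\lambda$. Such an indicator multiplies $V_s$ into itself, and hence $E$ into itself. This contradicts Condition 2.
\end{pf}

From now on, bounded functions on $W$ are extended to the Stone-\v Cech compactification $\beta W$ of the discrete space $W$. For a closed $K\subset\beta W$, consider all quadruples $\alpha=(O,\epsilon,n,D)$, where $O\supset K$ is open, $\epsilon>0$, $n\in\mathbb N$, and $D\subset\beta W$ is finite. They are directed by letting $O$ and $\epsilon$ decrease and $n$ and $D$ increase. Call $K$ a {\em trap} if for every $\alpha$ there is $w_\alpha\in\V_n$ with
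\[\|w_\alpha\|=1,\qquad |w_\alpha|\le\epsilon\ \mbox{ outside }O,\qquad w_\alpha=0\ \mbox{ on }D.\]
By Lemma~\ref{dim}, $\beta W$ is a trap. By compactness, the intersection of a chain of traps is a trap. So we can fix a {\em minimal} trap $K$, together with functions $w_\alpha$ and an ultrafilter $\mathcal U$ containing all final segments of the directed set. Define
\[N(\varphi):=\lim_{\mathcal U}\|\varphi w_\alpha\|\qquad(\varphi\in\ell_\infty(W)).\]
This seminorm is an increasing function of $|\varphi|$. It satisfies $N(1)=1$ and $N(\varphi)\le\max_K|\varphi|$, and it preserves the maximum of two nonnegative functions.

\begin{lemma}\label{trap}
{\rm (i)} If $U\in\ell_\infty(W)$ does not vanish identically on $K$, then there are $c>0$ and $n$ such that $N(Uu)\ge cN(u)$ for all $u\in\V_n\cup\{1\}$.

{\rm (ii)} Given $n$ and $d$, there is $s$ with $\min s>n$ and $\dim (V_s|_K)\ge d$.
\end{lemma}

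\begin{pf}
(i) Suppose not. We show that the proper subset $K':=K\cap\{U=0\}$ of $K$ is a trap. Let $(O,\epsilon,n,D)$ be given, with $O\supset K'$. Choose $\gamma>0$ such that $|U|>\gamma$ on $K\setminus O$. Then $O':=O\cup\{|U|>\gamma\}$ is a neighborhood of $K$.

Take $u\in\V_n\cup\{1\}$ with $N(Uu)<\epsilon\gamma N(u)$. For all $\alpha$ in some member of $\mathcal U$, the function $w:=uw_\alpha/\|uw_\alpha\|$ belongs to $\V_n$, vanishes on $D$, satisfies $\|Uw\|<\epsilon\gamma$, and has modulus at most $\epsilon$ outside $O'$. Thus $|w|\le\epsilon$ outside $O$. This contradicts the minimality of $K$.

(ii) Let $K_0$ be the set of points of $K$ at which some element of $E$ is nonzero. No $V_k$ vanishes identically at such a point. We claim that, for each finite $D\subset\beta W$, some $w\in\V_n$ vanishes on $D$ but not on all of $K_0$.

Otherwise (\ref{lift}) gives, for every open $O\supset K$ and $\epsilon>0$, an element $x\in E$ with $1/2\le\|x\|\le1$ which vanishes on $K$ and satisfies $|x|\le\epsilon$ outside $O$. Choose such elements $x_j$ inductively, using $\epsilon=4^{-j}$ and $O=\bigcap_{i<j}\{|x_i|<4^{-j}\}$. Then $\|x_ix_j\|\le4^{-j}$ for $i<j$, against Lemma~\ref{wuc}.

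By the claim there are $t_1,\ldots,t_d\in K_0$ and $u_j\in V_{s_j}\subset\V_n$ such that $u_j(t_j)\ne0$, and $u_j(t_i)=0$ for $i<j$. Put $s:=\bigcup s_j$. Multiply each $u_j$ by elements of the $V_k$, $k\in s\setminus s_j$, that do not vanish at $t_j$. We obtain $d$ elements of $V_s$ which are linearly independent on $K$.
\end{pf}

\begin{theorem}\label{key}
Let $E$ be a closed subspace of $\ell_\infty(W)$ satisfying Conditions 1 and 2. Then in every division of $E$, all but finitely many of the spaces $V_k$ are one-dimensional.
\end{theorem}

\begin{pf}
Suppose not, and keep the notation above. We use $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean structure of $\K^d$, and put $d_k:=100\cdot2^k$.

\smallskip

{\em Step 1.} We choose integers $0=n_0<n_1<\cdots$, sets $s_k\subset(n_{k-1},n_k]$, constants $c_k>0$, and maps $v_k:W\to\K^{d_k}$ with coordinates in $V_{s_k}$, such that $|v_k|\le1$ and
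\begin{equation}\label{low}
N\big(\langle v_1,\xi_1\rangle\cdots\langle v_k,\xi_k\rangle u\big)\ge c_kN(u)
\end{equation}
for all unit vectors $\xi_1,\ldots,\xi_k$ and all $u\in\V_{n_k}\cup\{1\}$.

At stage $k$, Lemma~\ref{trap}(ii) gives $s_k$ and a map $v_k$ whose coordinates are linearly independent on $K$. By Lemma~\ref{trap}(i) and the previous stage, each $U=\prod_{i\le k}\langle v_i,\xi_i\rangle$ has $N(U)>0$. So Lemma~\ref{trap}(i) gives $c$ and $n$ for $U$, and then $c/2$ and $n$ work for every $U'$ with $\|U'-U\|\le c/2$. The functions $U$ form a norm compact set, so $c_k$ and $n_k$ exist.

\smallskip

{\em Step 2.} For square matrices $M_k$ of size $d_k$, $k\le n$, put
\begin{equation}\label{phi}
\Phi_n(M_1,\ldots,M_n):=N\Big(\prod_{k\le n}|M_kv_k|\Big)
=\sup_{|\xi_k|=1}N\Big(\prod_{k\le n}\langle M_kv_k,\xi_k\rangle\Big).
\end{equation}
The last equality is clear for each seminorm $\varphi\mapsto\|\varphi w_\alpha\|$. It passes to the limit because these seminorms are equicontinuous and the supremum is over a norm compact set. By (\ref{low}) and (\ref{phi}), for $k\le n$,
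\begin{align*}
\Phi_n(M_1,\ldots,M_n)&\ge c_k\|M_1\|\cdots\|M_k\|\,N\Big(\prod_{k<i\le n}|M_iv_i|\Big)\\
&\ge c_k\|M_k\|\,\Phi_n(M_1,\ldots,M_{k-1},I,M_{k+1},\ldots,M_n).
\end{align*}
The first inequality, with $k=n$, shows that $\Phi_n$ attains a positive minimum $\mu_n$ on the tuples with all $|\det M_k|=1$. Let $(M_{1,n},\ldots,M_{n,n})$ be a minimizer. The second inequality gives $\|M_{k,n}\|\le1/c_k$. So, along a subsequence of the $n$, each $M_{k,n}$ converges to an invertible matrix $M_{k,\infty}$.

\smallskip

{\em Step 3.} Let $I_j:=\{j(j-1)+1,\ldots,j(j+1)\}$, a set with $2j$ elements. We construct $x_j\in\V_0$ and unit vectors $\xi_k^j$, $k\le j(j+1)$, with three properties: $\|x_j\|\ge1/2$; $\xi_k^j\perp\xi_k^i$ whenever $i<j$ and $k\in I_i$; and
\begin{equation}\label{dom}
|x_j|\le2\prod_{k\le j(j+1)}\frac{|\langle M_{k,\infty}v_k,\xi_k^j\rangle|}{|M_{k,\infty}v_k|}\qquad(\mbox{where }0/0:=0).
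\end{equation}

Suppose this has been done for $i<j$. Put $L_k:=M_{k,\infty}$ for $k\le j(j+1)$, and $L_k:=M_{k,n}$ for $j(j+1)<k\le n$. Fix $n$ in the subsequence so large that $\Phi_n(L_1,\ldots,L_n)\le1.01\mu_n$. Let $P_k$ be the orthogonal projection onto $\K\xi_k^i$ if $k\in I_i$ with $i<j$, and let $P_k:=0$ otherwise. By homogeneity and the definition of $\mu_n$,
\[N\Big(\prod_{k\le n}|(I-\tfrac12P_k)L_kv_k|\Big)\ge\mu_n\prod_k2^{-1/d_k}\ge0.99\mu_n.\]
On the other hand, for any vectors $z_k$,
\[\prod|(I-\tfrac12P_k)z_k|\le\max\Big\{0.9\prod|z_k|,\ \sqrt2\prod|(I-P_k)z_k|\Big\}.\]
To see this, assume $|z_k|=1$ and put $\tau:=\sum|P_kz_k|^2$. If $\tau\ge1/2$, the left side is at most $e^{-3\tau/8}<0.9$. If $\tau\le1/2$, then $\prod|(I-P_k)z_k|^2\ge1-\tau\ge1/2$.

Since $0.9\cdot1.01<0.99$, it follows that $N(\prod|(I-P_k)L_kv_k|)>\mu_n/2$. By (\ref{phi}) there are unit vectors $\xi_k^j\in\ker P_k$ such that $y:=\prod_{k\le n}\langle L_kv_k,\xi_k^j\rangle$ has $N(y)>\mu_n/2$. Choose $\alpha$ so that $x_j:=yw_\alpha/\mu_n$ belongs to $\V_0$ and has norm greater than $1/2$, and so that $\|w_\alpha\prod|L_kv_k|\,\|\le2\mu_n$. Then (\ref{dom}) holds, and the construction is complete.

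\smallskip

Finally, $|\langle z,\xi\rangle\langle z,\xi'\rangle|\le|z|^2/2$ for orthonormal $\xi$ and $\xi'$. Using this in (\ref{dom}) for each $k\in I_i$, we get $\|x_ix_j\|\le4\cdot4^{-i}$ for $i<j$. This contradicts Lemma~\ref{wuc}.
\end{pf}

We now return to Banach spaces. The next lemma follows from the known description of the extreme functionals of a tensor product (see \cite{RS} for the real case). We include a direct proof.

\begin{lemma}\label{bdry}
$\partial(A\otimes E)=\{a\otimes p:a\in\partial A,\ p\in\partial E\}$. Consequently $[A\otimes E]=[A]\times[E]$, also as topological spaces.
\end{lemma}

\begin{pf}
Let $a$ and $p$ range over the weak$^*$ closures of $\Ext_A$ and $\Ext_E$. The functionals $a\otimes p$ form a weak$^*$ compact norming set, stable under unimodular scalars. By Milman's theorem this set contains $\Ext_{A\otimes E}$.

Conversely, let $a$ and $p$ be extreme, and fix weak$^*$ neighborhoods of them. By Choquet's lemma these contain slices of the dual balls, determined by unit vectors $x\in A$ and $e\in E$. An extreme functional with value $1$ at $x\otimes e$ can be written as $a'\otimes p'$ with $\|a'\|=\|p'\|=a'(x)=p'(e)=1$. Then $a'$ and $p'$ lie in the given neighborhoods. So the above compact set is the closure of $\Ext_{A\otimes E}$, and we take its elements of norm one.

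Finally, if $a_i\otimes p_i\to a\otimes p$ in $\partial(A\otimes E)$, then all cluster points of $(a_i)$ and $(p_i)$ are unimodular multiples of $a$ and $p$. This gives the topological statement.
\end{pf}

We say that $V_k$ {\em separates} two points if the two evaluations are linearly independent on $V_k$. Not being separated by $V_k$ is an equivalence relation.

\begin{definition}
{\em A Banach space $E$ is {\em finitely divisible} if, in every division of $E\subset\ell_\infty(\partial E)$, each pair of points of $\partial E$ is separated by only finitely many $V_k$.}
\end{definition}

\begin{proposition}\label{fd}
{\rm (i)} Indecomposable spaces with no copy of $c_0$ are finitely divisible.

{\rm (ii)} Smooth spaces are finitely divisible.

{\rm (iii)} If $E$ and $F$ are finitely divisible, then so is $E\otimes F$.

{\rm (iv)} Every multiplier of a finitely divisible space is constant. In particular, such a space is indecomposable.
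\end{proposition}

\begin{pf}
(i) If Condition 2 failed for $S\subset\partial E$, we would have $E=1_SE\oplus_\infty(1-1_S)E$ with both summands nonzero. So Theorem~\ref{key} applies.

For (ii) and (iii), note that the restriction of a division of $E$ to a subset is a division of the closure of the restriction of $E$.

(ii) Every norm-attaining functional of norm one is extreme. By the Bishop-Phelps theorem, $\partial E$ is the unit sphere of $E'$. Proportional points are never separated, since $E$ would then separate them. If $p$ and $p'$ are linearly independent, restrict to the three points $p$, $p'$ and $(p+p')/\|p+p'\|$. No element of $E$ is nonzero at exactly one of them, so the restriction of $E$ satisfies Conditions 1 and 2. Apply Theorem~\ref{key}.

(iii) The restrictions of $E\otimes F$ to $p\otimes\partial F$ and to $\partial E\otimes q'$ are $F$ and $E$. So we compare each of $p\otimes q$ and $p'\otimes q'$ with $p\otimes q'$.

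(iv) If $\lambda$ is a multiplier, take $V_k={\rm span}\{1,\lambda\}$ and $R_k=E$ for all $k$.
\end{pf}

\section{Representation of linear isometries}

In this section $T:A\otimes E\to B\otimes F$ is an isometry. We use $T$ to identify both products with a single space $\X$. By Lemma~\ref{bdry},
\[[\X]=[A]\times[E]=[B]\times[F],\]
so each point of $[\X]$ has four coordinates. An {\em $E$-line} is a subset of $[\X]$ obtained by fixing the $A$-coordinate, and an {\em $F$-line} is one obtained by fixing the $B$-coordinate.

\begin{proposition}\label{metric}
There are metrics $\delta_A,\delta_E,\delta_B,\delta_F$ on $[A],[E],[B],[F]$, with values in $\{0,1,2,\ldots,\infty\}$, such that $\delta_A+\delta_E$ and $\delta_B+\delta_F$ are the same metric $\delta$ on $[\X]$. If $E$ is finitely divisible, then $\delta_E$ takes only finite values.
\end{proposition}

\begin{pf}
Let $G$ be any of the four spaces. Write $G^\circ$ for the other factor of the same product, and $H,H^\circ$ for the remaining two spaces. A {\em couple} is a set $\{g,g'\}$ of two distinct points of some $[G]$. Given $t\in[G^\circ]$, consider the points $(g,t)$ and $(g',t)$ of $[\X]$. Their $H$-coordinates, their $H^\circ$-coordinates, or both, form a couple. These one or two couples are the {\em children} of $\{g,g'\}$ at $t$. We call a couple an {\em edge} if neither it nor any of its descendants has two children at any $t$. This makes each $[G]$ a graph, and we let $\delta_G$ be its path metric.

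If $\kappa'$ is the only child of $\kappa$ at some $t$, then $\kappa$ is a child of $\kappa'$, at the coordinate which the two points share. So $\kappa$ is an edge if and only if $\kappa'$ is. It follows that the Cartesian product of the graphs $[A]$ and $[E]$ has the same edges as the Cartesian product of $[B]$ and $[F]$. This proves the first assertion.

Now suppose that $\delta_E(p,p')=\infty$ for some $p,p'\in\partial E$. (We use the same letter for a functional and for its class.) To a map $\phi:\partial E\to\partial G$ we attach the normalized space $V(\phi)$ of all functions $r\mapsto\phi(r)(g)$, $g\in G$. Given $t\in\partial G^\circ$, choose maps $\psi:\partial E\to\partial H$ and $\psi^\circ:\partial E\to\partial H^\circ$ such that
\[\phi(r)\otimes t=\psi(r)\otimes\psi^\circ(r)\qquad(r\in\partial E).\]
The space $V(\phi)$ consists exactly of the functions $r\mapsto(\phi(r)\otimes t)(u)$, $u\in\X$. Hence $V(\psi)V(\psi^\circ)$ is a dense subspace of $V(\phi)$. Moreover,
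\[\delta_G(\phi(p),\phi(p'))=\delta_H(\psi(p),\psi(p'))+\delta_{H^\circ}(\psi^\circ(p),\psi^\circ(p')).\]

Start with the identity map $\phi_0$ of $\partial E$. At step $n$, apply this operation to $\phi_{n-1}$. Let $\phi_n$ be one of the two resulting maps for which the images of $p$ and $p'$ are at infinite distance. Put $R_n:=V(\phi_n)$, and let $V_n$ be the space attached to the other map. Whatever the choices of $t$, we obtain a division of $E$.

The couple $\{\phi_n(p),\phi_n(p')\}$ is never an edge. So, from any stage on, finitely many suitable choices of $t$ lead to a step with two children. At that step the new space $V_m$ separates $p$ and $p'$. We can therefore make infinitely many $V_m$ separate $p$ and $p'$, and $E$ is not finitely divisible.
\end{pf}

The next theorem makes no assumption on $A$, $B$ or $F$.

\begin{theorem}\label{rect}
Suppose that $E$ is finitely divisible. For each $a\in\partial A$ there are sets $S\subset\partial B$ and $S^*\subset\partial F$ such that
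\[a\otimes\partial E=\{b\otimes q:b\in S,\ q\in S^*\}.\]
Hence $E\cong\overline{B|_S}\otimes\overline{F|_{S^*}}$, the closures being taken in the sup norm. If $E$ is also prime, then on each $E$-line either the $B$-coordinate or the $F$-coordinate is constant.
\end{theorem}

\begin{pf}
Let $x=(a,p)=(b,q)$ and $x'=(a,p')=(b',q')$ be points of an $E$-line, and write $z:=(b,q')=(a'',p'')$. Then
\begin{align*}
2\delta_A(a,a'')+\delta_E(p,p')&\le\delta(x,z)+\delta(z,x')\\
&=\delta_F(q,q')+\delta_B(b,b')=\delta(x,x')=\delta_E(p,p').
\end{align*}
The last number is finite, so $a''=a$ in $[A]$. Thus $z$ lies on the same line, which proves the first assertion. The second follows by restricting the functions of $\X$ to $a\otimes\partial E$. If $E$ is prime, one of the two factors is one-dimensional, so $S$ or $S^*$ consists of multiples of a single functional.
\end{pf}

For $u\in A\otimes E$ and $a\in A'$ we write $u(a):=(a\otimes I)u\in E$. When $A=C(X)$ and $a$ is a point evaluation, this is the value of the function $u$ at that point.

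\begin{theorem}\label{bs}
Let $E$ and $F$ be finitely divisible primes, let $A$ and $B$ be any Banach spaces, and let $T:A\otimes E\to B\otimes F$ be an isometry. Then $A=A_1\oplus_\infty A_2$ and $B=B_1\oplus_\infty B_2$, where the summands may be zero, in such a way that $T(A_i\otimes E)=B_i\otimes F$ and the following hold.

{\rm (i)} There are a map $h:\partial B_1\to\partial A_1$, which induces a homeomorphism from $[B_1]$ onto $[A_1]$, and isometries $J_b:E\to F$, such that
\[(Tu)(b)=J_b\big(u(h(b))\big)\qquad(u\in A_1\otimes E,\ b\in\partial B_1).\]

{\rm (ii)} There are a Banach space $Z$, possibly zero, and isometries $A_2\cong Z\otimes F$ and $B_2\cong Z\otimes E$, under which $T$ acts on $A_2\otimes E$ as the flip $\zeta\otimes f\otimes e\mapsto\zeta\otimes e\otimes f$.
\end{theorem}

\begin{pf}
Apply Theorem~\ref{rect} to $T$ and to $T^{-1}$. If one of the two lines through a point of $[\X]$ is contained in the other, they coincide. Otherwise the $F$-coordinate is constant on the $E$-line, and the $E$-coordinate is constant on the $F$-line. Let $\Pi_1$ and $\Pi_2$ be the sets of points of these two kinds. Each is a union of $E$-lines and also a union of $F$-lines. Let $S_i\subset\partial A$ and $S_i'\subset\partial B$ be the sets of functionals whose lines lie in $\Pi_i$.

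\smallskip

{\em Step 1.} For $b\in S_1'$, choose $h(b)\in S_1$ with $h(b)\otimes\partial E=b\otimes\partial F$. Then $\|u(h(b))\|=\|(Tu)(b)\|$ for all $u\in A\otimes E$. So the formula in (i) defines an isometry $J_b$, and it is valid for all $u\in A\otimes E$. Modulo scalars, $h(b)$ is the $A$-coordinate of $b\otimes q$ for any fixed $q$, and the inverse map has a similar description. Both are continuous by Lemma~\ref{bdry}. This finishes the proof if $\Pi_2$ is empty, so assume it is not.

\smallskip

{\em Step 2.} Fix $p_0\in\partial E$ and $q_0\in\partial F$. Let $\Omega$ be the set of all $z\in\partial\X$ which lie over $\Pi_2$ and have the form $z=a_z\otimes p_0=b_z\otimes q_0$. For $z\in\Omega$, $p\in\partial E$ and $q\in\partial F$, define $\alpha(z,q)\in S_2$ and $\beta(z,p)\in S_2'$ by
\[b_z\otimes q=\alpha(z,q)\otimes p_0,\qquad a_z\otimes p=\beta(z,p)\otimes q_0.\]
The map $\alpha$ is onto $S_2$: if $a\otimes p_0=b\otimes q$, take $z=b\otimes q_0$. Likewise $\beta$ is onto $S_2'$. We claim that
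\begin{equation}\label{flip}
\alpha(z,q)\otimes p=\beta(z,p)\otimes q.
\end{equation}
The point $y:=\beta(z,p)\otimes q$ is on the $F$-line through $a_z\otimes p$, so $y=a\otimes p$ for some $a\in\partial A$. Computing in the two systems of coordinates,
\begin{align*}
\delta_A(a,\alpha(z,q))+\delta_E(p,p_0)&=\delta(y,b_z\otimes q)=\delta_B(\beta(z,p),b_z)\\
&=\delta(a_z\otimes p,z)=\delta_E(p,p_0)<\infty.
\end{align*}
So (\ref{flip}) holds up to a unimodular factor. Fix $z$ and $q$, and apply either side of (\ref{flip}) to all $u\in\X$. We get two spaces of functions of $p$. Neither depends on $q$, and for $q=q_0$ both are $E$. So the factor is a multiplier of $E$, and it equals $1$ at $p_0$. Now Proposition~\ref{fd}(iv) gives (\ref{flip}).

Let $Z$ be the closure of $\X|_\Omega$ in $\ell_\infty(\Omega)$. For $x\in A$ put $\widehat x(z,q):=\alpha(z,q)(x)$. These are exactly the functions $(z,q)\mapsto(b_z\otimes q)(u)$ with $u\in\X$. So they form a dense subspace of $Z\otimes F$, and $\|\widehat x\|=\sup_{S_2}|x|$. In the same way $\beta$ identifies $B|_{S_2'}$ with a dense subspace of $Z\otimes E$. Under these identifications, (\ref{flip}) says that $T$ acts over $\Pi_2$ as the flip.

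\smallskip

{\em Step 3.} It remains to split $A$ and $B$. Given $e\in E$, $p\in E'$ and a bounded operator $L$ on $F$, define $\Lambda_L:A\to A$ by
\[\Lambda_Lx:=(I\otimes p)\,T^{-1}(I\otimes L)\,T(x\otimes e).\]
By Step 1, for $b\in S_1'$ and $a=h(b)$,
\begin{equation}\label{mult}
a(\Lambda_Lx)=p(J_b^{-1}LJ_be)\,a(x).
\end{equation}
Now take $p=p_0$, and $e$ with $p_0(e)=1$. Then $\widehat x(z,\cdot)$ is the element $T(x\otimes e)(b_z)$ of $F$, and so $\widehat{\Lambda_Lx}=(I\otimes L)\widehat x$. Hence, for any operators $L$ and $M$, the element $x':=(\Lambda_L\Lambda_M-\Lambda_M\Lambda_L)x$ vanishes on $S_1$ and satisfies
\[\widehat{x'}=(I\otimes(LM-ML))\,\widehat x.\]

Let $A_i$ be the space of elements of $A$ which vanish outside $S_i$. The map $x\mapsto\widehat x$ preserves the norm on $A_2$, so the image of $A_2$ is closed. By the above, this image contains the range of each operator $I\otimes(LM-ML)$ on $Z\otimes F$. Since $\dim F\ge2$, every vector of $F$ lies in the range of a nilpotent operator of rank one, and such an operator is a commutator. So the image of $A_2$ is all of $Z\otimes F$.

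Thus every $x\in A$ agrees on $S_2$ with an element of $A_2$. That is, $A=A_1\oplus_\infty A_2$, and $\partial A_i=S_i$. The same argument applies to $B$. Both $A_i\otimes E$ and $B_i\otimes F$ consist of the elements of $\X$ which vanish outside $\Pi_i$, and the proof is complete.
\end{pf}

\begin{corollary}\label{prod}
In Theorem~\ref{bs}, suppose that all multipliers of $A$ are constant. Then either $T=Q\otimes J$ for isometries $Q:A\to B$ and $J:E\to F$, or $T$ is a flip as in {\rm (ii)}.
\end{corollary}

\begin{pf}
One of $A_1$ and $A_2$ is zero. Suppose that $A_2=0$. By (\ref{mult}), $J_b^{-1}LJ_b$ does not depend on $b$, for any $L$. So the $J_b$ are unimodular multiples of a single isometry $J$. After multiplying each $h(b)$ by a scalar, we may assume that $J_b=J$.

Take $e\in E$ and $q\in F'$ with $q(Je)=1$, and put $Qx:=(I\otimes q)T(x\otimes e)$. Then $b(Qx)=h(b)(x)$ for all $b\in\partial B$, so $T=Q\otimes J$. It follows that $Q$ is an isometry.
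\end{pf}

\noindent{\bf Remarks.}

1. Suppose that $A$ is a closed unital algebra of bounded functions, such as $C(X)$, $C_b(X)$ or $H^\infty$. Then $A_2=0$, and $T$ is a weighted composition map. Indeed, the multipliers of $A$ distinguish the points of $[A]$, whereas by Proposition~\ref{fd}(iv) they are constant on each set $\{\alpha(z,q):q\in\partial F\}$.

2. Part (i) of Theorem~\ref{bs} does not imply that $A_1\cong B_1$. Let $A$ and $B$ consist of the real $f\in C[0,1]$ with $f(1)=-f(0)$ and with $f(1)=f(0)$, respectively, and let $E$ be the Euclidean plane. Rotating the value at $t$ through the angle $\pi t$ gives an isometry from $A\otimes E$ onto $B\otimes E$. But the unit ball of $B$ has extreme points, and that of $A$ has none.

\section{An application to factorization and cancellation}

\begin{theorem}\label{perm}
Let $E_1,\ldots,E_n$ and $F_1,\ldots,F_m$ be finitely divisible primes (for instance, primes with no copy of $c_0$). If $T:E_1\otimes\cdots\otimes E_n\to F_1\otimes\cdots\otimes F_m$ is an isometry, then $m=n$, and there are a permutation $\pi$ and isometries $J_j:E_{\pi(j)}\to F_j$ such that
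\[T(e_1\otimes\cdots\otimes e_n)=J_1e_{\pi(1)}\otimes\cdots\otimes J_ne_{\pi(n)}.\]
\end{theorem}

\begin{pf}
As before, $T$ identifies $\prod[E_i]$ with $\prod[F_j]$. In either product, a {\em line} is obtained by fixing all coordinates but one, which is its {\em direction}. Take a line of the first product, and an index $j$ such that the $F_j$-coordinate is not constant on it. By Theorem~\ref{rect}, with $F=F_j$, it is contained in a line of the second product. The same holds with the two products exchanged, and distinct lines of one product share at most one point. Hence both products have the same lines.

Call two distinct points {\em adjacent} if they lie on a line. Consider two lines of direction $E_i$ which differ in just one of the fixed coordinates. Let $x\ne x'$ lie on the first, and let $y,y'$ be the corresponding points of the second. The points $x$ and $y'$ are distinct and not adjacent, and both are adjacent to $x'$ and to $y$. So in $\prod[F_j]$ they differ in exactly two coordinates, and the steps from $x$ to $x'$ and from $y$ to $y'$ change the same coordinate. Thus the two lines have the same direction in the second product.

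Changing one fixed coordinate at a time, we see that all lines of direction $E_i$ have the same direction in the second product. By symmetry this gives a bijection between the directions. So $m=n$, and after reordering, the $F_j$-coordinate of a point depends only on its $E_j$-coordinate.

Fix a line of direction $E_j$ and write it as $a\otimes\partial E_j=b\otimes\partial F_j$. As in Step 1 of Theorem~\ref{bs}, it gives an isometry $J_j:E_j\to F_j$ which induces this correspondence of coordinates. The adjoint of $(J_1\otimes\cdots\otimes J_n)^{-1}T$ then fixes each boundary point up to a unimodular factor. This factor is a multiplier of $E_1\otimes\cdots\otimes E_n$, so it is constant by Proposition~\ref{fd}. We absorb it into $J_1$.
\end{pf}

A {\em monomial} is a finite tensor product of primes with no copy of $c_0$, the empty product being $\K$. A monomial may itself contain $c_0$, as $\ell_2\otimes\ell_2$ does.

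\begin{theorem}\label{fact}
Every Banach space with no copy of $c_0$, and every finite tensor product of such spaces, is a finite $\ell_\infty$-sum of monomials. Every isometry between two finite $\ell_\infty$-sums of monomials maps each summand onto a summand, and acts on it as in Theorem~\ref{perm}. In particular, the representation is unique up to order and isometry of the primes.
\end{theorem}

\begin{pf}
Let $E$ contain no copy of $c_0$. If $E$ were not a finite $\ell_\infty$-sum of indecomposable spaces, we could split off nonzero summands indefinitely, and unit vectors chosen from them would span $c_0$. So we may assume that $E$ is indecomposable. Its tensor factors are then indecomposable and contain no copy of $c_0$.

Suppose that $H_0:=E$ is not a monomial. Then we can write $H_{n-1}=G_n\otimes H_n$ for all $n\ge1$, where $\dim G_n\ge2$ and $H_n$ is not a monomial. By Lemma~\ref{bdry} we factor each $p\in\partial E$ successively as
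\[p=\psi_1(p)\otimes\cdots\otimes\psi_n(p)\otimes\phi_n(p).\]
In the notation of the proof of Proposition~\ref{metric}, the spaces $V_n:=V(\psi_n)$ and $R_n:=V(\phi_n)$ form a division of $E$, and $\dim V_n=\dim G_n\ge2$ for all $n$. This contradicts Theorem~\ref{key}.

Tensor products distribute over $\ell_\infty$-sums, so the first assertion is proved. Monomials are indecomposable by Proposition~\ref{fd}. Any two projections onto $\ell_\infty$-summands commute, because they are multiplications by indicator functions on the boundary. Hence an isometry permutes the indecomposable summands, and Theorem~\ref{perm} applies to each.
\end{pf}

\begin{corollary}\label{cancel}
Let $G$ contain no copy of $c_0$, and suppose that $A\otimes G\cong B\otimes G$. Then $A\cong B$ in each of the following cases.

{\rm (i)} $A$ and $B$ contain no copy of $c_0$.

{\rm (ii)} $G$ is indecomposable and all multipliers of $A$ are constant.
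\end{corollary}

\begin{pf}
(i) Theorem~\ref{fact} assigns to each space a nonzero polynomial with integer coefficients, whose variables are isometry classes of primes. The polynomial determines the space, and tensor products correspond to products of polynomials. A polynomial ring over $\mathbb Z$ has no zero divisors.

(ii) If $G$ is prime, both alternatives of Corollary~\ref{prod} give $A\cong B$. In general $G$ is a monomial, and we cancel its prime factors one at a time. This is possible because, for a monomial $H$, every multiplier of $A\otimes H$ is constant on all sets $a\otimes\partial H$ and $\partial A\otimes p$, and hence is constant.
\end{pf}

Write $\mathcal A(E,F)=E'\otimes F$. This is the space of compact operators from $E$ to $F$ when $E'$ or $F$ has the approximation property. Theorem~\ref{fact} describes its isometries for all reflexive $E$ and $F$. For primes, Theorem~\ref{perm} takes the following form.

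\begin{corollary}
Let $E$ and $F$ be reflexive, with $E'$ and $F$ prime. Every isometry of $\mathcal A(E,F)$ has one of two forms. Either it is $L\mapsto JLQ$, where $Q$ and $J$ are isometries of $E$ and $F$, or it is $L\mapsto JL'Q$, where $Q:E\to F'$ and $J:E'\to F$ are isometries.
\end{corollary}

\noindent{\bf Remarks.}

1. Every smooth space of dimension at least two is prime. It is indecomposable by Proposition~\ref{fd}. Its boundary is the whole dual sphere, which by Lemma~\ref{bdry} is impossible for a nontrivial tensor product.

2. Every strictly convex space of dimension at least two is prime. It is clearly indecomposable. Given spaces $G$ and $H$ of dimension at least two, choose on a plane in each a Euclidean norm which dominates the given norm and agrees with it at a unit vector $g_1$, respectively $h_1$. Complete these to orthonormal bases $g_1,g_2$ and $h_1,h_2$. Then $\|g_1\otimes h_1\pm g_2\otimes h_2\|\le1$, so $G\otimes H$ is not strictly convex.

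3. The space $\mathcal F_1$ of the Introduction is prime. It is indecomposable because its centralizer is trivial. If $\mathcal F_1=G\otimes H$ nontrivially, then $[G]\times[H]=[\mathcal F_1]=\mathbb C$, so we may assume that $[H]$ is uncountable. Take $p\in\partial G$, and nonzero $g\in\ker p$ and $h\in H$. Then $g\otimes h$ is a nonzero entire function with uncountably many zeros, which is absurd.

Thus, for complex scalars, Theorems~\ref{rect} and \ref{perm} become false if finite divisibility is replaced by triviality of the centralizer. We do not know whether there is such an example for real scalars.

\end{document}
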